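\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Lo}{Loewy}
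\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{\large \bf Hecke eigenspaces are built from principal series only for $\GL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that a non-zero Hecke eigenspace in the locally analytic completed cohomology of a definite unitary group is never a finite successive extension of subquotients of principal series of $\GL_n(L)$, $n\geqslant 2$, unless this group is $\GL_2(\Qp)$. This includes all crystalline eigenspaces for $\GL_n(\Qp)$ with $n\geqslant 3$, and requires no hypothesis on the Galois representation.
\end{abstract}
\tableofcontents

\section{Introduction}
A standard way to describe a representation of a reductive group is to cut it into pieces which come from characters of a torus. Let us say that a locally analytic representation is \emph{of principal series type} if it has a finite filtration by closed subrepresentations whose graded pieces are subquotients of locally analytic principal series. In the $p$-adic Langlands correspondence for $\GL_2(\Qp)$, the representations attached to trianguline Galois representations are of this type \cite{Col14, LXZ12}.

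It has long been expected that this is special to $\GL_2(\Qp)$. For larger groups, even the simplest Galois representations should give rise to constituents which occur in no principal series. This picture was put forward by Breuil and Pa\v{s}k\={u}nas modulo $p$ \cite{BP12}, and by Breuil and Herzig for ordinary representations \cite{BH15}. Modulo $p$, it has been confirmed for $\GL_2$ over unramified fields under genericity hypotheses, see for instance \cite{HW22}. This article concerns the locally analytic question:
\begin{equation}\label{eq:question}
\text{can a Hecke eigenspace be of principal series type, outside of $\GL_2(\Qp)$?}
\end{equation}

Here is the setting. Let $\mathbf{G}$ be a connected reductive group over $\mathbf{Q}$ such that $\mathbf{G}(\mathbf{R})$ is compact and
\begin{equation}\label{eq:G}
G:=\mathbf{G}(\Qp)=\prod_v \GL_{n_v}(L_v)
\end{equation}
for finite extensions $L_v/\Qp$. The main example is a definite unitary group which is split at the places above $p$. Let $\widehat{S}(K^p)$ be the completed cohomology of tame level $K^p$ \cite{Eme06b}, and let $\fa$ be the ideal defined by a system of Hecke eigenvalues.

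At crystalline points, larger and larger explicit subrepresentations of $\widehat{S}(K^p)^{\la}[\fa]$ have been found, under Taylor--Wiles hypotheses. Breuil and Herzig constructed an amalgam of pieces of principal series \cite{BH20}. Hellmann, Hernandez and Schraen discovered further locally algebraic constituents \cite{HHS24}. Ding \cite{Din24} and Breuil--Ding \cite{BD25} obtained subrepresentations which, for $\GL_n(\Qp)$, determine the local Galois representation. All of these are of principal series type. They are expected to be far from the whole eigenspace, see \cite[\S 1]{BH20} and \cite[Remark 1.2(4)]{Din24}. However, as far as we know, it had not been excluded that some further enlargement of the same kind is everything. We answer \eqref{eq:question} in the negative.

\begin{thm}[= Theorem \ref{thm:global}]\label{thm:introglobal}
Assume that some factor in \eqref{eq:G} has $n_v\geqslant 2$ and is not $\GL_2(\Qp)$. If $\widehat{S}(K^p)^{\la}[\fa]$ is non-zero, then it is not of principal series type. In particular, if it has finite length, then it has an irreducible constituent which is not a subquotient of any principal series.
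\end{thm}

The proof uses neither Galois representations nor patching. It only uses that $\widehat{S}(K^p)$ is injective over a small compact subgroup, so the main result is a local one.

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intromain}
Let $G$ be as in Theorem \ref{thm:introglobal}. Let $\Pi$ be a locally analytic representation of $G$ whose restriction to some compact open subgroup $H$ is a direct summand of $C^{\la}(H,E)^{\oplus a}$, with $a<\infty$. Let $\fa$ be an ideal in a commutative algebra of continuous $G$-endomorphisms of $\Pi$. If $\Pi[\fa]\neq 0$, then $\Pi[\fa]$ is not of principal series type.
\end{thm}

We suppose the contrary and estimate the length of $\Pi[\fa^k]$ as $k\to\infty$. By a translation argument (Appendix \ref{app:translation}) we may assume that $\Pi[\fa]$ lies in a category $\cC(G)$ of representations whose weights are as singular as possible. All principal series in $\cC(G)$ are irreducible. Two tasks remain:
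\begin{itemize}
\item[] \emph{Task 1}: Bound from above the length of an iterated extension of principal series;
\item[] \emph{Task 2}: Bound from below the length of $\Pi[\fa^k]$.
\end{itemize}
The main case of Task 1 is $\GL_n(\Qp)$, where distinct principal series have many extensions and the Jacquet functor is not exact. Let $B=TN$ be the upper triangular subgroup, and put
\begin{equation}\label{eq:e}
e(G):=\sum_{v\,:\,L_v=\Qp}(n_v-1).
\end{equation}
We write $\len$ for length and $\Lo$ for Loewy length.

\begin{thm}[= Theorem \ref{thm:length}]\label{thm:introlength}
Every non-zero $V\in\cC(G)$ satisfies
\[
\len V\leqslant (\Lo V)^{e(G)}\cdot\dim J_B(V),
\]
where $J_B$ is a version of Emerton's Jacquet functor.
\end{thm}

To prove this we descend from $G$ to $T$ through maximal parabolic subgroups. Each of them has at most one orbit of codimension one on the flag variety. As a result, the Jacquet module cannot grow when we divide a representation by its socle. The computation behind this is a locally analytic counterpart of Hauseux's calculation of derived ordinary parts \cite{Hau16}. Derived Jacquet functors are developed in general in \cite{Lee22}; we need only an elementary substitute in degree one.

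Write $T^{\der}$ for the intersection of $T$ with the derived group. Theorem \ref{thm:introlength}, with the usual compactness of $U_p$-operators, gives
\[
\len\Pi[\fa^k]=O(k^{e(G)+\dim T^{\der}}).
\]
For Task 2 we prove that a bound $O(k^g)$ is only possible if $g\geqslant\dim N+\dim T^{\der}$ (Proposition \ref{prop:lower}). This is done at one Noetherian Banach level of the Fr\'echet--Stein distribution algebra, and is in the spirit of the dimension inequalities of Gee and Newton \cite{GN22}. Hence $\dim N\leqslant e(G)$, which only happens for products of copies of $\GL_2(\Qp)$ and tori.

We do not prove that Hecke eigenspaces have finite length, and we do not construct the missing constituents. We comment on this in \S\ref{sec:remains}.

\section{Reminders on locally analytic representations}\label{sec:reminders}
Throughout, $G=\prod_v\GL_{n_v}(L_v)$ is a finite product with $n_v\geqslant1$. We regard it as a Lie group over $\Qp$, and dimensions of groups are taken over $\Qp$. We write $G^{\der}=\prod_v\mathrm{SL}_{n_v}(L_v)$. The upper and lower triangular subgroups are $B=TN$ and $\overline{B}=T\overline{N}$. A subscript $0$ on a subgroup denotes its intersection with $\prod_v\GL_{n_v}(\mathcal{O}_{L_v})$.

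The coefficient field $E$ is a finite extension of $\Qp$ containing the Galois closures of the $L_v$. We enlarge it whenever convenient. Gothic letters $\fg,\ft,\fn,\dots$ denote Lie algebras tensored over $\Qp$ with $E$. Thus $\fg$ is a product of copies of $\mathfrak{gl}_{n_v}(E)$, indexed by the embeddings $\sigma:L_v\to E$. We write $\rho$ for the half-sum of the positive roots and $\cU(-)$ for enveloping algebras.

By a \emph{representation} we mean a locally $\Qp$-analytic representation on an $E$-vector space of compact type. Subrepresentations are closed, and morphisms are continuous. The admissible representations form an abelian category, in which morphisms are strict with closed image \cite[\S6]{ST03}. A representation $V$ is \emph{strongly admissible} if its dual $V^*$ is finitely generated over the distribution algebra $D(H)$ of a compact open subgroup $H$. Such representations are admissible, and they are stable under extensions.

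For a continuous character $\delta:T\to E^\times$, the \emph{principal series} is
\[
I_G(\delta):=\{F\in C^{\la}(G,E): F(bg)=\delta(b)F(g)\text{ for all }b\in\overline{B}\},
\]
with $G$ acting by right translation. It is strongly admissible, even as a representation of $G^{\der}$. Its infinitesimal character has Harish-Chandra parameter $d\delta+\rho$. The representations of principal series type form the Serre subcategory of admissible representations generated by the $I_G(\delta)$. This subcategory is stable under tensoring with algebraic representations, since these have a $\overline{B}$-stable flag.

\begin{defn}
A weight $\lambda$ is \emph{maximally singular} if $\langle\lambda,\alpha^\vee\rangle\notin\mathbf{Z}\setminus\{0\}$ for every root $\alpha$ of $\fg$. A character $\delta$ is \emph{maximally singular} if $d\delta+\rho$ is.
\end{defn}

This condition is invariant under the Weyl group, and under twisting $\delta$ by a smooth character. Note that it imposes no integrality. We use two results on principal series.

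\begin{thm}\label{thm:cited}
\begin{enumerate}[(i)]
\item \cite{OS10} If the Verma module $\cU(\fg)\otimes_{\cU(\overline{\mathfrak{b}})}(-d\delta)$ is simple, then $I_G(\delta)$ is topologically irreducible. In particular this holds if $\delta$ is maximally singular.
\item \cite[\S6]{ST05} If $H$ is a compact open subgroup of $G^{\der}$, then
\[
\Ext^i_{D(H)}(I_G(\delta)^*,D(H))=0\quad\text{for } i\neq\dim N+\dim T^{\der}.
\]
\end{enumerate}
\end{thm}

In (ii) we have applied the cited result to $G^{\der}$, on which $I_G(\delta)$ restricts to a principal series.

\begin{defn}
We let $\cC(G)$ be the category of admissible representations of finite length all of whose composition factors are of the form $I_G(\delta)$, with $\delta$ maximally singular.
\end{defn}

For $V\in\cC(G)$, the \emph{Loewy length} $\Lo V$ is the least number of steps in a filtration with semisimple graded pieces.

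\begin{defn}
Let $H\subseteq G$ be a compact subgroup containing an open subgroup of $G^{\der}$. A representation $\Pi$ of $G$ is \emph{$H$-injective} if $\Pi|_H$ is a direct summand of $C^{\la}(H,E)^{\oplus a}$ for some $a<\infty$.
\end{defn}

Such a $\Pi$ is strongly admissible. The property persists if we replace $H$ by an open subgroup, or tensor $\Pi$ with a finite-dimensional representation.

Finally, let $H$ be a sufficiently small uniform open subgroup of $G^{\der}$. Then $D(H)=\lim_rD_r(H)$ is a Fr\'echet--Stein algebra, and each $D_r(H)$ is a Noetherian Banach algebra without zero divisors which contains $D(H)$ \cite[\S4]{ST03}. For a representation $W$ of $G$ which is admissible over $H$, we put
\[
\Phi_r(W):=D_r(H)\otimes_{D(H)}W^*.
\]

\begin{prop}\label{prop:Phi}
\begin{enumerate}[(i)]
\item $\Phi_r$ is an exact contravariant functor to finitely generated $D_r(H)$-modules. If $W\neq0$ then $\Phi_r(W)\neq0$ for all $r$ close to $1$. If $W$ is $H$-injective then $\Phi_r(W)$ is projective.
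\item If $\fa$ is an ideal in a commutative algebra acting on $W$ by $G$-endomorphisms, then $\Phi_r(W[\fa])=\Phi_r(W)/\fa\Phi_r(W)$.
\item If $W\in\cC(G)$, then $\Ext^i_{D_r(H)}(\Phi_r(W),D_r(H))=0$ for $i<\dim N+\dim T^{\der}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i): See \cite[\S3]{ST03}.

(ii): The dual of $W[\fa]$ is the quotient of $W^*$ by the closure of $\fa W^*$, and all submodules of $\Phi_r(W)$ are closed.

(iii): These $\Ext$ groups commute with base change to $D_r(H)$ by \cite[Lemma 8.4]{ST03}. Now use Theorem \ref{thm:cited}(ii) and induction on the length.
\end{proof}

\section{Reminders on Hecke operators and coinvariants}\label{sec:hecke}
In this section and the next we single out one factor, and write $G=\GL_n(L)\times G^\flat$ with $n\geqslant2$. Put $f=[L:\Qp]$. Let $P=MU\supseteq B$ be the parabolic subgroup with
\[
M=\GL_{n-1}(L)\times\GL_1(L)\times G^\flat,\qquad U\cong L^{n-1}.
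\]
Note that $M$ is again a group of the kind considered in \S\ref{sec:reminders}. We put $\overline{B}_M=\overline{B}\cap M$. The element $z=\operatorname{diag}(1,\dots,1,p^{-1})$ is central in $M$, and conjugation by $z$ is multiplication by $p$ on $U$.

Let $A$ be an $E[P]$-module. The monoid $M^+=\{m\in M:mU_0m^{-1}\subseteq U_0\}$ acts on $A^{U_0}$ by the Hecke operators
\[
\tau_m=\sum_{u\in U_0/mU_0m^{-1}}um.
\]
We write $\tau=\tau_z$. If a vector space $C$ carries an operator $\theta$, which will always be $\tau$ or $z$, we put
\[
C^{\fs}:=\{c\in C: q(\theta)c=0\text{ for some polynomial $q$ with }q(0)\neq0\}.
\]
This is left exact in $C$. We define
\[
J(A):=(A^{U_0})^{\fs}.
\]
As $\tau$ is invertible on $J(A)$ and $M=M^+z^{\mathbf{Z}}$, the action of $M^+$ on $J(A)$ extends to $M$. This is a simplified form of Emerton's Jacquet functor \cite{Eme06a}.

\begin{lem}\label{lem:smooth}
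\begin{enumerate}[(i)]
\item If $U$ acts smoothly on $A$, then the natural map $J(A)\to(A_U)^{\fs}$ to the coinvariants is injective. It is $M$-equivariant up to a smooth character.
\item If $V$ is a representation of $P$, then $U$ acts smoothly on $H^i(\fu,V)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The operator $\tau_m$ induces $[U_0:mU_0m^{-1}]\,m$ on $A_U$. If $a\in A^{U_0}$ vanishes in $A_U$, then $\tau^ka=z^k\sum_{u\in z^{-k}U_0z^k/U_0}ua$ is zero for large $k$.

(ii): Let $c$ be a cocycle and $Y\in\operatorname{Lie}U$. Cartan's formula gives
\begin{equation}\label{eq:cartan}
\exp(Y)c-c=d\Big(\sum_{k\geqslant1}\frac{Y^{k-1}\iota_Yc}{k!}\Big)
\end{equation}
for all small $Y$. The series converges because the values of $c$ lie in a Banach space on which an open subgroup of $U$ acts analytically.
\end{proof}

We also need the following form of an argument of Bernstein and Zelevinsky \cite[\S2]{BZ76}. Let $U=U^+\times U^-$ be a decomposition into $L$-subspaces, with $U^-$ normalized by $\overline{B}_M$. Let $O=\overline{B}_MU^-\backslash P$, with base point $x$.

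\begin{lem}\label{lem:BZ}
Let $\cF$ be a $P$-equivariant sheaf of $E$-vector spaces on $O$. Assume that $U$ acts smoothly on $\Gamma_c(O,\cF)$, and that $U^-$ acts trivially on the stalk $\cF_x$. Then
\[
\textstyle\int s:=\int_{U/U^-}(us)_x\,du
\]
defines a map $\Gamma_c(O,\cF)_U\to\cF_x$ which is $\overline{B}_M$-equivariant up to a smooth character. A class $s\in\Gamma_c(O,\cF)_U$ is zero if $\int ms=0$ for all $m\in M$.
\end{lem}
\begin{proof}
The first assertion is a change of variables. The fibres of $O\to\overline{B}_M\backslash M$ are the $U$-orbits. So $\Gamma_c(O,\cF)_U$ is a module over the locally constant functions on the profinite set $\overline{B}_M\backslash M$, and an element is zero if all of its stalks are. The stalk at the base point is $\Gamma_c(xU,\cF)_U$. Since $\Gamma_c(xU,\cF)\cong C_c^\infty(U^+)\otimes\cF_x$, integration identifies this stalk with $\cF_x$. Finally, $M$ permutes the stalks transitively.
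\end{proof}

\section{Bounding length by Jacquet modules}\label{sec:length}
Let $X=\overline{B}\backslash G$. For $0\leqslant j\leqslant n-1$, let $w_j$ be the permutation which sends $n$ to $n-j$ and is increasing on $\{1,\dots,n-1\}$. We view it as a matrix, so that $w_jE_{ab}w_j^{-1}=E_{w_j(a)w_j(b)}$ for the elementary matrices $E_{ab}$. Put $x_j=\overline{B}w_j$ and $X_j=x_jP$.

The $X_j$ are the $P$-orbits on $X$, and $X_0\cup\dots\cup X_j$ is open for each $j$. Indeed, $\overline{B}g$ lies in $X_j\cup\dots\cup X_{n-1}$ exactly when the span of the first $n-j$ rows of $g$ contains $(0,\dots,0,1)$. For given $j$, let $U^+$ be spanned by the $E_{an}$ with $a<n-j$, and let $U^-$ be spanned by the $E_{an}$ with $n-j\leqslant a<n$. The stabilizer of $x_j$ in $P$ is $\overline{B}_MU^-$.

Fix a maximally singular $\delta$ and put $\lambda=d\delta+\rho$. Let $\cL$ be the sheaf on $X$ of locally analytic functions with $F(bg)=\delta(b)F(g)$. Let $\cH^i$ be the cohomology sheaves of the Chevalley--Eilenberg complex $\Hom(\wedge^\bullet\fu,\cL)$. Global sections are exact on the profinite set $X$, so that
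\[
H^i(\fu,I_G(\delta))=\Gamma(X,\cH^i).
\]
We begin with the stalks. Note that $z$ fixes each $x_j$.

\begin{lem}\label{lem:stalk}
Let $x=x_j$.
\begin{enumerate}[(i)]
\item $U^-$ acts trivially on $\cH^i_x$.
\item One has $(\cH^i_x)^{\fs}=0$ unless $i=jf$. If $j>0$ then $\cH^0_x=0$.
\item Suppose that $j=f=1$. Let $Y=E_{n-1,n}$, and let $\alpha$ be the corresponding root. The formula $\ev(c)=c(Y)(w_1)$ defines a functional on $\cH^1_x$, and
\[
\ev(bc)=\delta(w_1bw_1^{-1})\alpha(b)^{-1}\ev(c)\quad\text{for } b\in\overline{B}_M.
\]
If $s\in(\cH^1_x)^{\fs}$ satisfies $\ev(\xi s)=0$ for all $\xi\in\cU(\fn\cap\fm)$, then $s=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $w=w_j$. By the chart $y\mapsto\overline{B}wy$, the stalk $\cL_x$ is the space of germs of analytic functions at $1\in w^{-1}Nw$. As a manifold, $w^{-1}Nw$ is the product $N'\cdot U^+$. Here $N'$ is generated by $N\cap M$ and the root groups of the $E_{nb}$ with $n-j\leqslant b<n$. We use the matrix entries as coordinates on $N'$, and call the $jf$ functions $\sigma(y_{nb})$ the \emph{normal variables}.

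The algebra $\fu^+$ acts by the coordinate derivations of $U^+$. By the Poincar\'e lemma for convergent power series, $H^i(\fu^+,\cL_x)=0$ for $i>0$, and $H^0(\fu^+,\cL_x)$ is the space $\cS$ of germs at $1\in N'$. Therefore $\cH^\bullet_x$ is the cohomology of
\[
C=\Hom(\wedge^\bullet(\fu/\fu^+),\cS).
\]
An element $t\in T$ acts on $\cS$ by $(tF)(y)=\delta(wtw^{-1})F(t^{-1}yt)$. In particular, up to a scalar, $z$ multiplies the normal variables by $p$ and fixes the other coordinates.

(i): Let $\cS_\Omega\subseteq\cS$ be the Banach space of analytic functions on a small polydisc $\Omega$. A small open subgroup of $U^-$ preserves $\cS_\Omega$ and acts analytically on it. By \eqref{eq:cartan}, some open subgroup $U_\Omega\subseteq U^-$ fixes the class of every cocycle with values in $\cS_\Omega$. As $z\cS_\Omega\subseteq\cS_\Omega$, the same is true of $z^{-k}U_\Omega z^k$ for all $k\geqslant0$. These groups exhaust $U^-$, and the $\cS_\Omega$ exhaust $\cS$.

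(ii): Consider cochains which, for each $\sigma:L\to E$, have degree $k_\sigma$ in the normal variables $\sigma(y_{nb})$ and degree $i_\sigma\leqslant j$ in the $\sigma$-component of $\fu/\fu^+$. For $d=(d_\sigma)$, let $C_d$ be the span of those with $k_\sigma-i_\sigma=d_\sigma$ for all $\sigma$. Let $h_\sigma$ be the element $E_{nn}$ of the $\sigma$-component of $\fg$. Then on $C_d$ we have
\[
z=\delta(wzw^{-1})\,p^{|d|},\qquad h_\sigma=(d\delta)_{\sigma,n-j}-d_\sigma,
\]
where $|d|=\sum_\sigma d_\sigma$.

Let $q$ be a polynomial with $q(0)\neq0$. For large $|d|$, the scalar by which $q(z)$ acts on $C_d$ has absolute value $|q(0)|$. Dividing by these scalars preserves convergence. Hence $C=\ker q(z)\oplus\operatorname{im}q(z)$, the operator $q(z)$ is bijective on the second summand, and the first summand is a finite sum of spaces $C_d$. The differential commutes with $z$ and the $h_\sigma$. It follows that each $C_d$ is a direct summand of the complex $C$, and that
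\[
(\cH^i_x)^{\fs}=\bigoplus_dH^i(C_d).
\]

The $\fg$-module $\cL_x$ has infinitesimal character $\lambda$. By the Casselman--Osborne theorem \cite{CO75}, \cite[Theorem 4.149]{KV95}, the centre of $\cU(\fg)$ acts on $\fu$-cohomology through its Harish-Chandra projection to the centre of $\cU(\fm)$. Consequently $\prod_{a=1}^n(h_\sigma+\rho_n-\lambda_{\sigma,a})$ kills $\cH^i_x$, where $\rho_a=\frac{n+1}{2}-a$. Thus if $H^i(C_d)\neq0$, then for each $\sigma$ there is an $a$ with
\[
\lambda_{\sigma,n-j}-\lambda_{\sigma,a}=j+d_\sigma.
\]
As $\lambda$ is maximally singular, $d_\sigma=-j$. This forces $k_\sigma=0$ and $i_\sigma=j$ for all $\sigma$, so that $i=jf$. If $j>0$, then all homogeneous components of a $0$-cocycle vanish, so that $\cH^0_x=0$.

(iii): The functional vanishes on coboundaries because $wYw^{-1}\in\overline{\fn}$. The transformation rule holds because $\overline{B}_M$ fixes $x$ and acts on $Y$ through $\alpha$.

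We have $\cH^1_x=\cS/Y\cS$, and $\ev$ is evaluation at $1$. Restriction of germs to $N\cap M$ is the projection to $C_{-1}$. By the proof of (ii), it factors through $\cH^1_x$ and is injective on $(\cH^1_x)^{\fs}$. It commutes with $\fn\cap\fm$, which acts trivially on $\fu/\fu^+$ and by right translation on germs. So the hypothesis says that all derivatives at $1$ of the restriction of $s$ vanish. Hence $s=0$.
\end{proof}

\begin{lem}\label{lem:J0}
One has $J(I_G(\delta))\cong I_M(\delta)$, and $\tau$ is locally nilpotent on the quotient $I_G(\delta)^{U_0}/J(I_G(\delta))$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:stalk}(ii), a $U_0$-invariant function $F$ has compact support in the open orbit $X_0\cong(\overline{B}_M\backslash M)\times U$. Sending $F$ to the functions $m\mapsto F(mu)$ gives
\[
I_G(\delta)^{U_0}=\bigoplus_{u\in U/U_0}I_M(\delta).
\]
The operator $\tau$ sends the summand indexed by $u$ to the summand indexed by $zuz^{-1}$, by multiplication by $\delta(z)$. On the summand indexed by the identity, $\tau_m$ acts as right translation by $m$. Both claims follow.
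\end{proof}

Note that $\delta$ is also maximally singular for $M$, since the half-sums of positive roots for $G$ and for $M$ differ by a central weight of $\fm$. Now let $V\in\cC(G)$. By Lemma \ref{lem:J0} and left exactness, $J(V)$ is the kernel of a single operator $q(\tau)$ on $V^{U_0}$. So it is closed in $V$, and it is a representation of $M$, on which $M_0$ acts by restriction from $G$.

\begin{prop}\label{prop:exact}
Let $0\to S\to V\to W\to0$ be an exact sequence in $\cC(G)$, with $S$ semisimple. Then there is an exact sequence of representations of $M$
\[
0\to J(S)\to J(V)\to J(W)\to S^1,
\]
where $S^1\in\cC(M)$. If $L=\Qp$ then $\len S^1=\len S$, and otherwise $S^1=0$.
\end{prop}
\begin{proof}
We take $\fu$-cohomology, and then $U_0$-invariants. By Lemma \ref{lem:smooth}(ii) we get an exact sequence
\[
0\to S^{U_0}\to V^{U_0}\to W^{U_0}\xrightarrow{\ \partial\ }H^1(\fu,S)^{U_0}.
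\]
We first show that an element of $J(W)\cap\ker\partial$ lifts to $J(V)$. Choose a lift $v\in V^{U_0}$. Then $q(\tau)v\in S^{U_0}$ for some $q$ with $q(0)\neq0$. By Lemma \ref{lem:J0}, $q(\tau)$ is bijective on $S^{U_0}/J(S)$. So we may change $v$ by an element of $S^{U_0}$ to arrange that $q(\tau)v\in J(S)$, and then $v\in J(V)$.

It remains to describe $J(W)\cap\ker\partial$. We treat the simple summands of $S$ one at a time, by pushout, and so assume that $S=I_G(\delta)$. The module $\Gamma(X,\cH^1)$ is filtered, with graded pieces $\Gamma_c(X_j,\cH^1)$. By Lemmas \ref{lem:smooth}, \ref{lem:BZ} and \ref{lem:stalk}, we have
\[
J(\Gamma_c(X_j,\cH^1))=0\quad\text{unless } jf=1.
\]
If $L\neq\Qp$ then $\partial$ vanishes on $J(W)$, and we are done. Let $L=\Qp$. Then for $v\in J(W)$ the section $\partial v$ vanishes on $X_2\cup\dots\cup X_{n-1}$. It is determined by its restriction to $X_1$, which has compact support, and even by the class of this restriction in $\Gamma_c(X_1,\cH^1)_U$. Put
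\[
\textstyle\phi(v):=\ev\big(\int\partial v\big).
\]
If $\tilde{v}\in V$ is any lift of $v$ then, for a suitable Haar measure,
\[
\phi(v)=\sum_{u\in U^+/U_0^+}(Y\tilde{v})(w_1u).
\]
Each term is independent of the lift, and is therefore continuous in $v$. For each $v$ only finitely many terms are non-zero. By the Banach--Steinhaus theorem, $\phi$ is continuous.

By Lemma \ref{lem:stalk}(iii), $\phi$ transforms under $\overline{B}_M$ by a character $\delta'$ with $d\delta'=w_1(d\delta)-\alpha$. Thus $d\delta'+\rho=w_1\lambda$, and $\delta'$ is maximally singular. Frobenius reciprocity gives a morphism
\[
J(W)\to S^1:=I_M(\delta'),\qquad v\mapsto(m\mapsto\phi(mv)).
\]
Its kernel $K$ contains $J(W)\cap\ker\partial$.

Conversely, let $v\in K$. The space $K$ is closed and $M$-stable, hence $\fm$-stable. The actions of $\fm$ and $U$ on $\cH^1$ commute, because $\fu$ acts trivially. So for $\xi\in\cU(\fn\cap\fm)$ we have
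\[
\textstyle\ev\big(\xi\int\partial v\big)=\phi(\xi v)=0.
\]
As $\int\partial v$ lies in $(\cH^1_{x_1})^{\fs}$, it is zero by Lemma \ref{lem:stalk}(iii). The same applies to $mv$ for all $m\in M$. By Lemma \ref{lem:BZ}, $\partial v=0$.
\end{proof}

\begin{cor}\label{cor:step}
The functor $J$ takes $\cC(G)$ to $\cC(M)$, and $\Lo J(V)\leqslant\Lo V$. If $L=\Qp$ then $\len V\leqslant\Lo V\cdot\len J(V)$, and otherwise $\len V=\len J(V)$.
\end{cor}
\begin{proof}
If $S$ is semisimple then $J(S)$ is semisimple of the same length, by Lemma \ref{lem:J0}. In general, by Proposition \ref{prop:exact} and induction, $J(V)$ is an extension of two objects of $\cC(M)$, which is strict by the open mapping theorem. So it is strongly admissible and lies in $\cC(M)$. The bound on the Loewy length follows from left exactness. The case $L\neq\Qp$ is immediate from Proposition \ref{prop:exact}.

Let $L=\Qp$. For semisimple $S\subseteq V$ the Proposition gives
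\[
\len J(V/S)\leqslant\len J(V)-\len J(S)+\len S^1=\len J(V).
\]
Let $(V_k)$ be the socle filtration of $V$. By induction, $\len J(V/V_k)\leqslant\len J(V)$ for every $k$. Hence
\[
\len(V_{k+1}/V_k)=\len J(V_{k+1}/V_k)\leqslant\len J(V/V_k)\leqslant\len J(V),
\]
and there are $\Lo V$ such layers.
\end{proof}

We now repeat the construction with $M$ in place of $G$, until we reach $T$. This takes $n_v-1$ steps for the factor $\GL_{n_v}(L_v)$. We fix an order for the steps, and call the composite $J_B:\cC(G)\to\cC(T)$. It is left exact, and $J_B(I_G(\delta))=\delta$.

By construction $J_B(V)$ is a finite-dimensional subspace of $V^{N_0}$. Since $N_0=(N\cap M)_0\ltimes U_0$, an element $t\in T$ with $tN_0t^{-1}\subseteq N_0$ acts on it by
\[
\tau^B_t:=\sum_{u\in N_0/tN_0t^{-1}}ut.
\]
Iterating Corollary \ref{cor:step}, with $e(G)$ as in \eqref{eq:e}, gives the following.

\begin{thm}\label{thm:length}
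Every non-zero $V\in\cC(G)$ satisfies $\Lo J_B(V)\leqslant\Lo V$ and
\[
\len V\leqslant(\Lo V)^{e(G)}\cdot\dim J_B(V).
\]
\end{thm}

\section{Proof of the main result}\label{sec:main}
Until Theorem \ref{thm:main}, $H$ is a small open subgroup of $G^{\der}$ as in Proposition \ref{prop:Phi}, and $\Pi$ is an $H$-injective representation of $G$. We let $\fa$ be an ideal in a commutative $E$-algebra $R$ which acts on $\Pi$ by continuous $G$-endomorphisms.

Let $t\in T$ be equal to $\operatorname{diag}(p^{n_v-1},\dots,p,1)$ in each factor. The next Lemma is an instance of the compactness argument of \cite[\S4.2]{Eme06a}. We include the proof.

\begin{lem}\label{lem:compact}
Let $\delta$ be a character of $T$. The generalized $\delta(t)$-eigenspace of $\tau^B_t$ on $\Pi^{N_0,\,T^{\der}_0=\delta}$ is finite-dimensional.
\end{lem}
\begin{proof}
Let $H_s$ be the principal congruence subgroup of level $p^s$ in $G^{\der}$. Its Iwahori decomposition $H_s=\overline{N}_sT_sN_s$ identifies it with a polydisc. Let $\Pi_s$ be the space of $H_s$-analytic vectors. For large $s$, these are Banach spaces with compact inclusions $\Pi_{s-1}\to\Pi_s$, and their union is $\Pi$. Indeed, this is true for $C^{\la}(H,E)$ and passes to direct summands. Put $Q_s=\Pi_s\cap\Pi^{N_0,\,T^{\der}_0=\delta}$, which is closed in $\Pi_s$.

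Let $v\in Q_s$ with $s\geqslant s_0$, where $s_0$ is large. Then $tv$ is fixed by $tN_0t^{-1}\supseteq N_{s-1}$. The group $T_{s-1}$ acts on it by the analytic character $\delta$. It is also analytic for $t\overline{N}_st^{-1}\supseteq\overline{N}_{s-1}$. Hence $tv\in\Pi_{s-1}$. As $N_0$ normalizes $H_{s-1}$, we get $\tau^B_tQ_s\subseteq Q_{s-1}$. This map is continuous by the closed graph theorem.

It follows that $\tau^B_t$ is compact on $Q_{s_0}$, and that every generalized eigenvector with non-zero eigenvalue lies in $Q_{s_0}$. We conclude by Riesz theory \cite{Ser62}.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\Delta$ be a finite set of maximally singular characters. There is a constant $\kappa$ such that
\[
\len W\leqslant\kappa\cdot(\Lo W)^{e(G)+\dim T^{\der}}
\]
for every subrepresentation $W\subseteq\Pi$ of finite length whose composition factors are among the $I_G(\delta)$, $\delta\in\Delta$.
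\end{prop}
\begin{proof}
Put $k=\Lo W$. By left exactness, $J_B(W)$ is the sum of its generalized $T$-eigenspaces $J_\delta$ for $\delta\in\Delta$. Let $\mathfrak{q}\subseteq\cU(\ft^{\der})$ be the maximal ideal defined by $d\delta$. By Theorem \ref{thm:length}, $\mathfrak{q}^k$ kills $J_\delta$. So $J_\delta$ embeds into $J_\delta[\mathfrak{q}]\otimes(\cU(\ft^{\der})/\mathfrak{q}^k)^*$, and
\[
\dim J_\delta\leqslant k^{\dim T^{\der}}\dim J_\delta[\mathfrak{q}].
\]
The compact group $T^{\der}_0$ acts on $J_\delta[\mathfrak{q}]\otimes\delta^{-1}$ smoothly and unipotently, hence trivially. So Lemma \ref{lem:compact} bounds $\dim J_\delta[\mathfrak{q}]$ independently of $W$. Now apply Theorem \ref{thm:length}.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose that $V=\Pi[\fa]$ is a non-zero object of $\cC(G)$.
\begin{enumerate}[(i)]
\item Each $\Pi[\fa^k]$ has finite length, its composition factors occur in $V$, and $\Lo\Pi[\fa^k]\leqslant k\Lo V$.
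\item If $\len\Pi[\fa^k]=O(k^g)$, then $g\geqslant\dim N+\dim T^{\der}$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $r$ such that $\Phi=\Phi_r$ kills no composition factor of $V$, and put $D=D_r(H)$. Then $\Phi$ is faithful on representations of finite length with these composition factors.

(i): Let $W=\Pi[\fa^{k+1}]/\Pi[\fa^k]$. The elements of $\fa^k$ give a jointly injective family of maps $W\to V$. For a finite subset $\Sigma\subseteq\fa^k$, let $W_\Sigma$ be the kernel of $W\to V^\Sigma$. The submodules $\Phi(W/W_\Sigma)$ of the Noetherian module $\Phi(W)$ stabilize as $\Sigma$ grows. By faithfulness the $W_\Sigma$ stabilize, and so they are eventually zero. Thus $W$ embeds into a finite sum of copies of $V$, which gives (i).

(ii): We construct $R$-stable subrepresentations $\Pi=W_0\supseteq W_1\supseteq\cdots$ as follows. If some $y\in\fa$ is injective on $Q_i:=\Phi(W_i)$, we put $W_{i+1}=W_i[y]$. Otherwise we stop. Then $Q_{i+1}=Q_i/yQ_i$, so that $Q_i$ has projective dimension at most $i$. Moreover $W_i[\fa]=V$. Put $\ell_i(k)=\len W_i[\fa^k]\geqslant1$.

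Suppose that $W_{i+1}$ is defined. We apply Lemma \ref{lem:AR}(i) to $yQ_i\subseteq Q_i$. As $y$ is injective, there is an $a\geqslant1$ such that for all $k>a$ the kernel of $y$ on $Q_i/\fa^kQ_i$ maps to zero in $Q_i/\fa^{k-a}Q_i$. By faithfulness, this means that $W_i[\fa^{k-a}]\subseteq yW_i[\fa^k]$. The kernel and the cokernel of $y$ on $W_i[\fa^k]$ have the same length, so
\[
\ell_{i+1}(k)\leqslant\ell_i(k)-\ell_i(k-a).
\]
Since $\ell_{i+1}$ is non-decreasing, we obtain
\[
k\,\ell_{i+1}(k)\leqslant\sum_{b=1}^k\ell_{i+1}(k+ab)\leqslant\ell_i((a+1)k).
\]
By induction $\ell_i(k)=O(k^{g-i})$. So the construction stops at some $i\leqslant g$.

For this $i$, Lemma \ref{lem:AR}(ii) provides $y_1,\dots,y_c\in\fa$ whose common kernel $Q'\subseteq Q_i$ is non-zero and injects into $Q_i/\fa^kQ_i$ for some $k$. By exactness $Q'\cong\Phi(W')$, where $W'$ is the image of $W_i[\fa^k]$ in $W_i/\sum_by_bW_i$. By (i), $W'\in\cC(G)$.

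Suppose that $i<\dim N+\dim T^{\der}$. Then $\Ext^b_D(Q',D)=0$ for all $b\leqslant i$, by Proposition \ref{prop:Phi}(iii). Dimension shifting along a projective resolution of $Q_i$ of length $i$ gives $\Hom_D(Q',Q_i)=0$, which is absurd. Hence $g\geqslant i\geqslant\dim N+\dim T^{\der}$.
\end{proof}

It remains to move an arbitrary eigenspace of principal series type into $\cC(G)$. Translation to a singular weight kills many representations, for example the locally algebraic ones. The point of the next Proposition is that it cannot kill a whole eigenspace. (Translation functors for locally analytic representations are studied in \cite{JLS21}.) Let $\cZ$ be the centre of $\cU(\fg^{\der})$, and let $\fz_\lambda\subseteq\cZ$ be the maximal ideal with Harish-Chandra parameter $\lambda$. The algebra $\cZ$ acts on every representation by $G$-endomorphisms, and commutes with all morphisms.

\begin{prop}\label{prop:translate}
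Suppose that $\Pi[\fa][\fz_\lambda]\neq0$ for some $\lambda$. Then there exist an algebraic representation $\mathbb{V}$ of $G$ and a maximally singular weight $\mu$ such that $(\Pi[\fa]\otimes\mathbb{V})[\fz_\mu]\neq0$.
\end{prop}
\begin{proof}
After replacing $R$ by $R\otimes\cZ$ and enlarging $\fa$, we may assume that $\fz_\lambda\subseteq\fa$. Take $\mathbb{V}$, $\mu$ and $0\neq\gamma\in\cZ$ as in Lemma \ref{lem:translation}, and suppose that the conclusion fails.

Each $\Pi[\fa^{k+1}]/\Pi[\fa^k]$ embeds into a product of copies of $\Pi[\fa]$. Hence $(\Pi[\fa^k]\otimes\mathbb{V})[\fz_\mu]=0$ for every $k$. By Lemma \ref{lem:translation}, $\gamma$ kills every $\Pi[\fa^k]$.

Choose $r$ with $\Phi_r(\Pi[\fa])\neq0$ and put $Q=\Phi_r(\Pi)$. Then $Q\neq\fa Q$, while $\gamma Q\subseteq\fa^kQ$ for all $k$. Lemma \ref{lem:AR}(i) gives $\gamma Q=\fa\gamma Q$. But $\gamma$ acts on the projective module $Q$ through a non-zero central element of the domain $D_r(H)$, so it is injective. Hence $Q=\fa Q$, a contradiction.
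\end{proof}

\begin{thm}\label{thm:main}
Assume that some factor of $G$ has $n_v\geqslant2$ and is not $\GL_2(\Qp)$. Let $H\subseteq G$ be a compact subgroup containing an open subgroup of $G^{\der}$, and let $\Pi$ be an $H$-injective representation of $G$. Let $\fa$ be an ideal in a commutative $E$-algebra $R$ acting on $\Pi$ by continuous $G$-endomorphisms. If $\Pi[\fa]\neq0$, then $\Pi[\fa]$ is not of principal series type.
\end{thm}
\begin{proof}
Suppose that it is. The first non-zero step of its filtration has a central character $\omega$ and an infinitesimal character.

We first reduce to the case $H\subseteq G^{\der}$. After shrinking, $H=H_1\times Z_1$ with $H_1$ open in $G^{\der}$ and $Z_1$ central. The subrepresentation $\Pi^{Z_1=\omega}$ is $R$-stable and $H_1$-injective. Its $\fa$-torsion is a non-zero subrepresentation of $\Pi[\fa]$. So we may replace $(\Pi,H)$ by $(\Pi^{Z_1=\omega},H_1)$.

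Next, take $\mathbb{V}$ and $\mu$ as in Proposition \ref{prop:translate}. We replace $\Pi$ by $\Pi\otimes\mathbb{V}$, and $R$ by $R\otimes\cZ$, where $\cZ$ acts through the diagonal action of $\fg$. We replace $\fa$ by the ideal generated by $\fa$ and $\fz_\mu$. The new $\Pi[\fa]$ is non-zero, of principal series type, and killed by $\fz_\mu$. If a non-zero subquotient of $I_G(\delta)$ is killed by $\fz_\mu$, then $\delta$ is maximally singular, and so $I_G(\delta)$ is irreducible. Therefore $\Pi[\fa]\in\cC(G)$.

By Propositions \ref{prop:lower}(i) and \ref{prop:upper}, we have $\len\Pi[\fa^k]=O(k^{e(G)+\dim T^{\der}})$. Proposition \ref{prop:lower}(ii) then gives $\dim N\leqslant e(G)$, that is,
\[
\sum_v[L_v:\Qp]\,\frac{n_v(n_v-1)}{2}\leqslant\sum_{v\,:\,L_v=\Qp}(n_v-1).
\]
Each factor contributes at least as much to the left side as to the right side. The contributions are equal only if $n_v=1$ or $(n_v,L_v)=(2,\Qp)$. This contradicts the hypothesis on $G$.
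\end{proof}

\section{Application to completed cohomology}\label{sec:global}
Let $\mathbf{G}$ be a connected reductive group over $\mathbf{Q}$ with $\mathbf{G}(\mathbf{R})$ compact. For a compact open subgroup $K^p\subseteq\mathbf{G}(\mathbf{A}_f^p)$, put
\[
\widehat{S}(K^p)=C^0\big(\mathbf{G}(\mathbf{Q})\backslash\mathbf{G}(\mathbf{A}_f)/K^p,E\big).
\]
One often completes at only some of the places above $p$. So let $\mathbf{G}(\Qp)=G\times G^\sharp$, with $G$ as in \S\ref{sec:reminders} and $G^\sharp$ possibly trivial. Fix a compact open subgroup $K^\sharp\subseteq G^\sharp$ and a finite-dimensional continuous representation $\eta$ of $K^\sharp$. We put $\widehat{S}_\eta=\Hom_{K^\sharp}(\eta,\widehat{S}(K^p))$.

\begin{thm}\label{thm:global}
Assume that some factor of $G$ has $n_v\geqslant2$ and is not $\GL_2(\Qp)$. Let $\fa$ be an ideal in any commutative $E$-algebra of Hecke operators away from $p$. If $\widehat{S}_\eta^{\,\la}[\fa]$ is non-zero, then it is not of principal series type as a representation of $G$.
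\end{thm}
\begin{proof}
The group $\mathbf{G}(\mathbf{Q})$ is discrete and cocompact in $\mathbf{G}(\mathbf{A}_f)$. So there are a compact open subgroup $H\subseteq G$ and an open normal subgroup $K_1\subseteq K^\sharp$ such that $H\times K_1$ acts freely on the double quotient, with finitely many orbits. Then $\Hom_{K_1}(\eta,\widehat{S}(K^p))$ is a finite sum of copies of $C^0(H,E)$. Averaging over $K^\sharp/K_1$ shows that $\widehat{S}_\eta$ is a direct summand of it. Hence $\widehat{S}_\eta^{\,\la}$ is $H$-injective, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}
Under the same assumption on $G$, the subrepresentations of Hecke eigenspaces constructed in \cite{BH20}, \cite{Din24} and \cite{BD25} are proper. So is every subrepresentation obtained from them by adding finitely many subquotients of principal series.
\end{cor}
\begin{proof}
They are all of principal series type.
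\end{proof}

\section{On the missing constituents}\label{sec:remains}
The exception in Theorem \ref{thm:main} is necessary. The completed cohomology of modular curves, localized at a non-Eisenstein ideal, has $H$-injective locally analytic vectors. Under the hypotheses of Emerton's local-global compatibility theorem \cite{Eme11}, its eigenspaces at points which are irreducible and trianguline at $p$ are of principal series type \cite{Col14, LXZ12}. In this case our two bounds agree, since $\dim N=e(G)=1$.

Two natural questions are not answered here. First, to obtain from Theorem \ref{thm:global} an \emph{irreducible} constituent outside the principal series, we need the eigenspace to have finite length. This is expected, and for $\GL_2$ there is recent work \cite{Din26}, but we know of no proof for $n\geqslant3$. Second, when $n\geqslant3$ we do not exclude that such a constituent is induced from an infinite-dimensional representation of a proper Levi subgroup.

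\appendix
\section{Modules killed by translation to a singular weight}\label{app:translation}
In this section weights are weights of $\fg^{\der}$, which is a product of Lie algebras $\mathfrak{sl}_n(E)$. Let $\mathcal{W}$ be the Weyl group, and let $\mathcal{A}$ be the ring of polynomial functions of a weight $x$. We identify $\cZ$ with $\mathcal{A}^{\mathcal{W}}$, over which $\mathcal{A}$ is free. Put $\Lambda(x)=\prod_{\alpha>0}\langle x,\alpha^\vee\rangle$.

\begin{lem}\label{lem:translation}
Let $\lambda$ be a weight. There exist an algebraic representation $\mathbb{V}$ of $G$, a maximally singular weight $\mu$ and a non-zero $\gamma\in\cZ$ with the following property. If a $\fg^{\der}$-module $Q$ is killed by a power of $\fz_\lambda$, and $(Q\otimes\mathbb{V})[\fz_\mu]=0$, then $\gamma Q=0$.
\end{lem}
\begin{proof}
In each factor, shift the coordinates of $\lambda$ by integers so that any two which are congruent modulo $\mathbf{Z}$ become equal. This gives an integral weight $\nu$ such that $\mu=\lambda+\nu$ is maximally singular. Let $\mathbb{V}$ be irreducible with extremal weight $\nu$, and put
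\[
\gamma(x)=\prod_{w\in\mathcal{W}}\Lambda(wx+\nu).
\]
Suppose that $\nu'$ is a weight of $\mathbb{V}$ with $\lambda+\nu'=w\mu$. Then $w\mu-\mu=\nu'-\nu$ lies in the root lattice. So $w$ only permutes coordinates of $\mu$ which are congruent modulo $\mathbf{Z}$, and $w\mu=\mu$. Thus $\fz_{\lambda+\nu'}\neq\fz_\mu$ whenever $\nu'\neq\nu$.

We use Bernstein's partial trace \cite{Ber90}. For $a\in\cZ$, take the image of its coproduct in $\cU(\fg^{\der})\otimes\operatorname{End}\mathbb{V}$, and apply the trace to the second factor. The result is an element $a^{\mathbb{V}}\in\cZ$. If $a$ kills $Q\otimes\mathbb{V}$, then $a^{\mathbb{V}}$ kills $Q$. Moreover
\begin{equation}\label{eq:trace}
\Lambda(x)\,a^{\mathbb{V}}(x)=\sum_{\nu'}\dim\mathbb{V}_{\nu'}\cdot\Lambda(x+\nu')\,a(x+\nu').
\end{equation}
Indeed, for very dominant integral $x$, this follows from Weyl's dimension formula by taking the trace of $a$ on the tensor product of $\mathbb{V}$ with the simple module of highest weight $x-\rho$. Such $x$ are Zariski dense.

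By Kostant's theorem \cite{Kos75}, $Q\otimes\mathbb{V}$ is killed by an ideal $I\subseteq\cZ$ of finite codimension. By hypothesis we may take $I$ coprime to $\fz_\mu$. Given $k$, choose $a\in I$ such that $a\equiv1$ modulo $\fz_\mu^k$, and $a\in\fz_{\lambda+\nu'}^k$ for all weights $\nu'\neq\nu$ of $\mathbb{V}$. Then $a^{\mathbb{V}}$ lies in the annihilator $I_Q\subseteq\cZ$ of $Q$. By \eqref{eq:trace}, the difference
\[
\Lambda(x)\,a^{\mathbb{V}}(x)-\Lambda(x+\nu)
\]
vanishes to order at least $k$ at $\lambda$.

As $k$ is arbitrary, Krull's intersection theorem gives $\Lambda(x+\nu)\in I_Q\mathcal{A}_\lambda$, where $\mathcal{A}_\lambda$ is the local ring at $\lambda$. Hence $\gamma\in I_Q\mathcal{A}_\lambda\cap\cZ$. This intersection is $I_Q$, because $\mathcal{A}_\lambda$ is faithfully flat over the localization of $\cZ$ at $\fz_\lambda$, and $I_Q$ contains a power of $\fz_\lambda$.
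\end{proof}

\section{Commuting endomorphisms of Noetherian modules}\label{app:AR}
We record the forms of the Artin--Rees lemma and of prime avoidance used in \S\ref{sec:main}. Let $D$ be a left Noetherian $E$-algebra and $Q$ a finitely generated $D$-module. Let $R$ be a commutative $E$-algebra acting $D$-linearly on $Q$, and let $\fa\subseteq R$ be an ideal. As $Q$ is Noetherian, there are $y_1,\dots,y_c\in\fa$ with $\fa Q=\sum_by_bQ$. By commutativity, $\fa^kQ=(y_1,\dots,y_c)^kQ$ for all $k$.

\begin{lem}\label{lem:AR}
\begin{enumerate}[(i)]
\item For every $R$-stable submodule $Q'\subseteq Q$ there is an $a\geqslant1$ such that $Q'\cap\fa^kQ\subseteq(y_1,\dots,y_c)^{k-a}Q'$ for all $k\geqslant a$.
\item Suppose that no element of $\fa$ is injective on $Q$. Then the common kernel of $y_1,\dots,y_c$ is non-zero, and it injects into $Q/\fa^kQ$ for large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
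(i): The graded module $\bigoplus_k\fa^kQ$ is finitely generated over the polynomial ring over $D$ in $c$ central variables of degree one, acting by the $y_b$. This ring is left Noetherian. So the graded submodule $\bigoplus_k(Q'\cap\fa^kQ)$ is generated in degrees at most $a$, for some $a$.

(ii): View $Q$ as a module over $R_0=E[Y_1,\dots,Y_c]$, with $Y_b$ acting as $y_b$. Let $\mathfrak{p}$ be maximal among the annihilators in $R_0$ of non-zero elements of $Q$. Then $Q[\mathfrak{p}]$ is a non-zero $D$-submodule whose only associated prime is $\mathfrak{p}$. We repeat this with $Q/Q[\mathfrak{p}]$, and so on. The process stops because $Q$ is Noetherian over $D$. Hence $Q$ has only finitely many associated primes in $R_0$.

By hypothesis, their union contains the maximal ideal $(Y_1,\dots,Y_c)$. By prime avoidance this ideal is one of them, so the common kernel $Q'$ is non-zero. By (i), $Q'\cap\fa^kQ=0$ for $k>a$.
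\end{proof}

\end{document}
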